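\documentclass[aps,twocolumn,prx,amsfonts,amssymb,floatfix]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Exact quasi-critical exponents from dynamical confinement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dissipative threshold systems display scale-free avalanches whose size exponent $\tau$ exceeds $3/2$ and grows with the dissipation $\nu$. This behavior was recently attributed to dynamical confinement, in a description that takes the distribution of distances to criticality from simulations. We introduce a model that generates this distribution dynamically: avalanches leave rims where they die, and rims arrest later avalanches until they topple by the Olami--Feder--Christensen rule. For any exponent $\tau_c$ of the unconfined dynamics, we prove closed-form expressions for $\tau(\nu)$, for the exponent of the distances to criticality, and for the dissipation at which quasi-criticality sets in. For mean-field avalanches and rims whose strength scales with their perimeter, $\tau=3/2+\nu/(1-\nu)$, with a power law that extends to the system size. Confinement also fixes the temporal clustering of large events, whose exponent obeys $\gamma=(\tau-\tau_c)/(\tau-1)$. These results are exact for the model and provide testable predictions for lattice automata and experiments.
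\end{abstract}

\maketitle

{\it Introduction---}Slowly loaded faults and granular media release energy in avalanches with a size distribution $P(s)\sim s^{-\tau}$. Branching processes and elastic interfaces give universal values $\tau\leqslant3/2$ \cite{Alstrom,LeDoussal}. Dissipation adds a cut-off, both in branching processes \cite{Lauritsen} and in the random-neighbor version \cite{Broker,Chabanol} of the Olami--Feder--Christensen (OFC) model \cite{OFC}. In contrast, earthquakes have $\tau\simeq1.67$ \cite{Navas}, and in bead piles friction raises $\tau$ from $1.58$ to $1.83$ without removing the largest events \cite{Piles}.

Duplat, Douin, Detcheverry and Ramos \cite{Duplat} recently found two regimes in simulations of the OFC model. At low dissipation ({\bf S1}), the exponent keeps a critical value $\tau_c\simeq1.22$ and events are Poissonian. At higher dissipation ({\bf S2}), the traces of earlier avalanches confine later ones, $\tau$ increases, and events cluster in time. The largest avalanche $s_c$ that a configuration can sustain is then distributed as $s_c^{-\varphi}$. Averaging a critical law over these cut-offs, a mechanism also discussed in Refs.~\cite{Sornette,Bonachela}, gives $\tau=\tau_c+\varphi-1$. This relates two measured exponents but predicts neither. The power law of $s_c$, its dependence on dissipation, the transition and the memory effects remain numerical observations.

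Two earlier theories considered avalanches that advance through domains of increasing size. For a directed model, Middleton and Tang \cite{MT} assumed a scale-independent probability of entering the next domain, and obtained a varying $\tau\lesssim3/2$ with a fitted coefficient. Wissel and Drossel \cite{WD} counted the avalanches needed to trigger the next patch in a hierarchy with phenomenological growth factors. We borrow the picture of successive barriers from these works. Exact, continuously varying exponents are known for a directed sandpile with an imposed profile of sinks \cite{LD}.

Here, we let the avalanches create and destroy the barriers, and we solve the resulting feedback without approximation. As in Ref.~\cite{Duplat}, the critical law of unconfined avalanches is an input. The distribution of $s_c$ becomes an output, together with $\tau(\nu)$, the {\bf S1}--{\bf S2} threshold and the memory exponent. The proofs are given in the End Matter.

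{\it A model of nested traces---}We make three idealizations. First, since activity remains trapped in one region for long periods \cite{Duplat}, all avalanches start from the same place and their traces are nested. A position is thus labeled by the area $x\in[1,N]$ that it encloses. Second, crossing the interior of a trace costs no net energy. This mimics the neutral periodic states of the OFC model, in which the uniform drive exactly compensates the bulk losses \cite{MT}. Third, the excess energy is stored and dissipated at the rims, following the observation that dissipated energy tracks the thickness of the traces times their perimeter \cite{Duplat}.

A configuration is a finite set of rims, each with a position $x$, an energy $E$ and a threshold
\begin{equation}
z(x)=z_0x^{\beta},\qquad z_0>0,\quad\beta\geqslant0 .
\end{equation}
A compact two-dimensional trace with a fixed threshold per rim site has $\beta=1/2$, while $\beta=0$ describes point-like barriers. Each avalanche draws an independent {\it intrinsic size} $\sigma\geqslant1$ from a density $P_0(\sigma)\asymp\sigma^{-\tau_c}$, with $\tau_c>1$ and tail $Q_0(x)=\Pr(\sigma>x)$. Throughout, $f\asymp g$ means that $f/g$ lies between two positive constants that depend only on $P_0$, $\nu$, $\beta$ and $z_0$.

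The avalanche starts at $x=1$ with a load $w=1$ and advances according to three rules.

(i) On meeting a rim, it adds its load to $E$. If now $E>z(x)$, the rim topples: it is erased, and the avalanche continues with the load $w=(1-\nu)E$, where $0\leqslant\nu<1$. Otherwise the avalanche is arrested, with size $s=x$.

(ii) On reaching $\sigma<N$, it dies with $s=\sigma$ and leaves a new rim with $E=w$. This rim can topple only when a later avalanche hits it.

(iii) On reaching $N$, it spans the system, $s=N$, and its load is lost.

Rule (i) is the OFC prescription of resetting to zero and transmitting a fraction $1-\nu$. The number, positions and lifetimes of the rims all result from the dynamics.

{\it Two regimes with closed-form exponents---}The model has a unique stationary state. Define
\begin{equation}
\nu_c=\frac12\left(1-\frac{\beta}{\tau_c-1}\right).
\label{nuc}
\end{equation}
Our main result is that, for every $\nu\neq\nu_c$, the stationary size distribution obeys
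\begin{equation}
P(s)\asymp s^{-\tau}\ \ (1<s<N),\quad \Pr(s=N)\asymp N^{1-\tau},
\label{law}
\end{equation}
with
\begin{equation}
\tau=\begin{cases}
\tau_c, & \nu<\nu_c\quad({\bf S1}),\\[4pt]
1+\dfrac{\beta+\nu(\tau_c-1)}{1-\nu}, & \nu>\nu_c\quad({\bf S2}).
\end{cases}
\label{tau}
\end{equation}
At $\nu=\nu_c$, Eq.~(\ref{law}) holds with $\tau=\tau_c$ up to at most a power of a logarithm. The exponent is therefore robust below a sharp threshold and increases continuously above it. The bounds are uniform in $N$, so the rims introduce no cut-off at any $\nu<1$.

For $\beta=1/2$, Eq.~(\ref{tau}) gives $\tau>3/2$ for every $\nu>0$, whatever $\tau_c$. The ceiling of the critical theories is thus a floor for avalanches confined by two-dimensional rims. If $\tau_c\leqslant3/2$, then $\nu_c\leqslant0$ and {\bf S1} survives as a thin-trace regime. Indeed, for $\nu\leqslant1/2$ loads never fall below $1$, so a rim with $z<2$ arrests nothing. Hence $P=P_0$ exactly for all $s<s^*=(2/z_0)^{1/\beta}$.

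{\it How confinement selects the exponent---}An avalanche that crosses $x$ erases every rim inside $x$. Successive crossings are therefore independent and identically distributed. Let $W$ be the load carried across $x$, and $T$ the number of events since the previous crossing. The fraction of avalanches larger than $x$ is $Q(x)=1/\av{T}$. We use the variables
\begin{equation}
u=-\ln Q_0(x),\quad a=1-\nu,\quad b=\frac{\beta}{\tau_c-1},
\end{equation}
so that avalanches die at unit rate in $u$, and $z\asymp e^{bu}$.

A rim at level $u$ collects independent loads $W_1,W_2,\dots$, the first from its creator. With $S_j=W_1+\dots+W_j$, it topples on receiving load number
\begin{equation}
K=\min\{j\geqslant2:\ S_j>z(u)\}.
\label{K}
\end{equation}
It thus converts $K$ incoming avalanches into a single outgoing one. As shown in Appendix~\ref{AppA}, any polynomially bounded function $g(W,T)$ then satisfies
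\begin{equation}
\frac{d\av{g}}{du}=\Big\langle g\Big(aS_K,\sum_{i=1}^{K}T_i\Big)\Big\rangle-\av{g},
\label{kin}
\end{equation}
with $W=T=1$ at $u=0$. This equation has the form of an inelastic Maxwell model \cite{BNK}, with the logarithm of size playing the role of time. The independence of the colliding variables is exact here. Writing $\bar K=\av{K}$, Wald's identity gives
\begin{equation}
\frac{d\ln\av{T}}{du}=\bar K-1,\qquad
\frac{d\ln\av{W}}{du}=a\bar K-1 .
\label{wald}
\end{equation}
The unknown $\bar K(u)$ can be eliminated, leaving an identity valid at every size:
\begin{equation}
Q^{1-\nu}\,\av{W}=Q_0^{\,\nu}.
\label{identity}
\end{equation}

The two regimes reflect a competition between loads and thresholds. If rims always yield at the first impact, then $K=2$ and $\av{W}$ grows as $e^{(1-2\nu)u}$. For $\nu<\nu_c$ this outruns $z$, and large rims become transparent. For $\nu>\nu_c$ it does not, and rims must arrest avalanches to accumulate the missing energy. The mean load then locks to the threshold, $\av{W}\asymp z$, and Eq.~(\ref{identity}) yields Eq.~(\ref{tau}). Both the transparency and the locking are proved in Appendix~\ref{AppB}.

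{\it Predicted distances to criticality---}Following Ref.~\cite{Duplat}, let $s_c$ be the largest avalanche that the current configuration allows, and let $d_{cp}=1/s_c$. In our model, $s_c$ is the size reached by an avalanche with $\sigma=\infty$. The actual size is $s=\min(\sigma,s_c)$, with $\sigma$ independent of the configuration. Hence $Q_c(x)\equiv\Pr(s_c>x)=Q(x)/Q_0(x)$. In {\bf S2} this gives, for $1/N<d\leqslant1$,
\begin{equation}
\begin{aligned}
&\Pr(d_{cp}<d)\asymp d^{\,\varphi-1},\\
&\varphi=1+2(\tau_c-1)\,\frac{\nu-\nu_c}{1-\nu}.
\end{aligned}
\label{phi}
\end{equation}
The power-law distribution of distances to criticality is thus derived, along with its exponent. The relation $\tau=\tau_c+\varphi-1$ of Ref.~\cite{Duplat} follows as a corollary.

The same formula shows how often the system is critical. In {\bf S1}, the fraction $Q_c(N)$ of configurations able to produce a spanning event stays bounded away from zero as $N\to\infty$, and it equals one if $z(N)<2$. In {\bf S2} it vanishes as $N^{1-\varphi}$.

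{\it Memory effects---}A large avalanche clears the rims, so that its immediate successors are unconfined. Large events therefore cluster until the rims are rebuilt. Let $T_s$ be the recurrence time of avalanches larger than $s$, counted in events. Let $n_s(t)$ be their mean number among the $t$ events that follow one of them. For $\nu\neq\nu_c$ and $1\leqslant t\leqslant\av{T_s}$, we prove in Appendix~\ref{AppC} that
\begin{equation}
\Pr(T_s\leqslant t)\asymp n_s(t)\asymp\left(\frac{t}{\av{T_s}}\right)^{1-\gamma},
\label{memory}
\end{equation}
with
\begin{equation}
\gamma=\frac{\tau-\tau_c}{\tau-1}.
\label{gamma}
\end{equation}
These are the cumulative forms of a recurrence-time law $T^{-\gamma}$ and of an Omori-like rate $t^{-\gamma}$. The exponent is independent of the size threshold $s$, and the relation (\ref{gamma}) contains none of the parameters $\nu$, $\beta$ and $z_0$.

In {\bf S1}, $\gamma=0$ and $T_s/\av{T_s}$ becomes exponentially distributed at large $s$. Memory therefore appears exactly where $\tau$ departs from $\tau_c$, and it grows monotonically with dissipation, as observed in Ref.~\cite{Duplat}. For $\beta=0$, $\nu=1-1/j$ and $j-1\leqslant z_0<j$, with integer $j\geqslant2$, we also obtain the full limiting density of $\xi=T_s/\av{T_s}$:
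\begin{equation}
f(\xi)\propto\xi^{-\gamma}e^{-(1-\gamma)\xi}.
\label{Gamma}
\end{equation}
This is the Gamma form found by Corral in seismicity \cite{Corral04}.

Corral also connected $\gamma$ to the size exponent through an empirical magnitude--time correlation \cite{Corral05}. Models of turbulence and soft glasses give $\gamma=3-2\tau$ \cite{Benzi,Muhren}, which describes clustering only for $\tau<3/2$. Equation~(\ref{gamma}) has the opposite trend and covers the range $\tau>3/2$.

{\it Scope of the solution---}For mean-field avalanches and compact traces ($\tau_c=3/2$, $\beta=1/2$), the three exponents depend on dissipation alone:
\begin{equation}
\tau=\frac32+\frac{\nu}{1-\nu},\quad
\varphi=\frac1{1-\nu},\quad
\gamma=\frac{2\nu}{1+\nu}.
\end{equation}
The seismic value $\tau=5/3$ then implies $\gamma=1/4$, compared with an observed value near $0.3$ \cite{Corral04,Corral05}. For the OFC model, $\tau_c=1.22$ and $\tau\simeq1.8$ \cite{Lise,Kumar} give $\gamma\simeq0.73$, compared with the value of about $0.8$ quoted in Ref.~\cite{Piles}. These comparisons use published numbers and are only indicative. The bead piles of Ref.~\cite{Piles} do not show the predicted increase of $\gamma$ with dissipation.

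We have not derived the model from the square-lattice OFC automaton, whose asymptotic scaling is still debated \cite{WD,Lise}. Nor does Eq.~(\ref{tau}) fit that automaton quantitatively: with $\tau_c=1.22$ and $\beta=1/2$ it gives $1.64$ at $\nu=0.16$, where simulations find $1.8$ \cite{Kumar}. The lossless interior is an assumption. The survival of spanning events relies on it, and it excludes the retreating cut-off seen at very low dissipation \cite{Duplat}.

Within these limits, confinement by self-generated rims is sufficient to produce a transition, a power law of distances to criticality, exponents above $3/2$ and temporal clustering, all in closed form. Equation~(\ref{gamma}) offers the most direct test of the mechanism, since its three exponents can be measured in existing simulations.

\subsection*{End Matter}
\appendix

Below, primes denote $d/du$. The letters $c$ and $C$ stand for positive constants that are independent of $u$ and may change from line to line. As a function of $u$, the threshold $z$ is continuous and nondecreasing.

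\section{Regeneration and kinetic equation}\label{AppA}

{\it Regeneration.} Rims beyond $x$ do not influence the dynamics in $[1,x]$, and each crossing of $x$ leaves this interval empty. Starting from the empty state, the pairs $(W_i,T_i)$ of successive crossings are therefore independent and identically distributed, with a law independent of $N>x$. The history in $[1,x]$ depends on the intrinsic size of a crossing avalanche only through the event $\sigma>x$.

Consider a layer $(u,u+\epsilon]$, and call an entering avalanche {\it marked} if its $\sigma$ lies in the layer. By the preceding remark, marks are independent of each other and of the $(W_i,T_i)$. Each has probability $p=1-e^{-\epsilon}$.

{\it Finite moments.} Fix a level $U$. All loads are at least $w_0=\min(1,az_0)$, so a rim below $U$ arrests at most $J=\lceil z(U)/w_0\rceil$ avalanches. Only marked avalanches create rims in the layer. If the first $n$ entrants carry $M_n$ marks, at most $(J+1)M_n$ of them stop in the layer. At least one has thus crossed it by entrant number
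\[
n^*=\min\{n:\ n>(J+1)M_n\}.
\]
With $M=M_{n^*}$ we have $n^*=(J+1)M+1$, and hence
\begin{equation}
\Pr(M=j)\leqslant\binom{(J+1)j+1}{j}p^j\leqslant2\,(2^{J+1}p)^j .
\label{marks}
\end{equation}
For small $\epsilon$, $n^*$ has an exponential tail. The recurrence time at $u+\epsilon$ is at most $T_1+\dots+T_{n^*}$, and $n^*$ is independent of the $T_i$. By induction over finitely many layers, $T$ has finite moments of all orders on $[0,U]$. So does $W$, since each event injects unit energy and thus $W\leqslant T$.

Finitely many initial rims add only finitely many arrests, so a spanning event occurs almost surely from any configuration. The process regenerates at these events, with a finite mean cycle length that equals one with positive probability. The renewal theorem then gives a unique stationary state, with $Q=1/\av{T}$.

{\it Proof of Eq.~(\ref{kin}).} There are three cases. If $M=0$, which has probability $1-p$, the first entrant crosses the layer unchanged. If $M=1$, which has probability $p+O(p^2)$, the first entrant creates a rim and unmarked entrants load it until it topples. As $\epsilon\to0$, its threshold tends to $z(u)$ from above. Since the inequality in Eq.~(\ref{K}) is strict, the outgoing pair is eventually $(aS_K,\sum_{i\leqslant K}T_i)$. Finally, by Eq.~(\ref{marks}), the case $M\geqslant2$ contributes $O(\epsilon^2)$ to $\av{g}$.

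Dominated convergence gives Eq.~(\ref{kin}) as a right derivative, with no continuity required of $g$. The increments are $O(\epsilon)$ uniformly on $[0,U]$, so $\av{g}$ is locally Lipschitz and the equation can be integrated.

The event $K\geqslant j$ depends only on the first $j-1$ pairs. Hence $\av{\sum_{i\leqslant K}Y_i}=\bar K\av{Y}$ for $Y=W$ or $T$, which is Wald's identity. Equations~(\ref{wald}) and (\ref{identity}) follow.

\section{Size exponents}\label{AppB}

Let $p_j=\Pr(S_j\leqslant z)$, with $p_0=1$, and define
\[
k=\bar K-2=\sum_{j\geqslant2}p_j,\qquad m=\av{W}e^{-bu}\asymp\av{W}/z .
\]
Thus $k$ is the mean number of avalanches that a rim arrests. Equation~(\ref{wald}) becomes
\begin{align}
Q_c&=\exp\Big(-\int_0^uk\,dv\Big),\label{Qc}\\
(\ln m)'&=ak-2(\nu-\nu_c),\qquad m(0)=1.\label{m}
\end{align}

{\it Step 1: $m\geqslant c$ and $k\leqslant C$.} For $u\geqslant1$, let $g$ be the indicator of $W>az(u-1)$. At every level in $[u-1,u]$ we have $aS_K>az(u-1)$, so Eq.~(\ref{kin}) reads $\av{g}'=1-\av{g}$. Since $z(u-1)\geqslant cz(u)$, we obtain at level $u$
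\begin{equation}
\Pr(W\geqslant cz)\geqslant1-e^{-1}.
\end{equation}
For $u\leqslant1$ the same bound follows from $W\geqslant w_0$. It implies $m\geqslant c$. Moreover, $S_j\leqslant z$ requires that at most $1/c$ of the $j$ loads reach $cz$. A binomial bound then gives $p_j\leqslant Ce^{-cj}$, and so $k\leqslant C$.

{\it Step 2: bounded fluctuations.} Let $Y=W$ or $T$. For $i<j$, the event $K\geqslant j$ requires the $j-2$ loads with index below $j$ and different from $i$ to sum to at most $z$. These loads are independent of $Y_i$ and $Y_j$, so $\av{Y_iY_j\mathbf 1_{K\geqslant j}}\leqslant\av{Y}^2p_{j-2}$. Therefore
\begin{equation}
\Big\langle\Big(\sum_{i\leqslant K}Y_i\Big)^2\Big\rangle
\leqslant\bar K\av{Y^2}+2\av{Y}^2\sum_{j\geqslant2}(j-1)p_{j-2},
\end{equation}
and the last sum is bounded by Step 1. Set $r_Y=\av{Y^2}/\av{Y}^2$, with $\rho=a$ for $Y=W$ and $\rho=1$ for $Y=T$. Equations~(\ref{kin}) and (\ref{wald}) give
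\begin{equation}
r_Y'\leqslant C-\big[\rho(2-\rho)\bar K-1\big]r_Y .
\end{equation}
Since $\bar K\geqslant2$, the bracket is at least $1/2$ when $1/2\leqslant\rho\leqslant1$. Hence $r_T\leqslant C$ for all $\nu$, and $r_W\leqslant C$ for $\nu\leqslant1/2$.

{\it Step 3: large loads make rims transparent.} We show that, for $\nu<1/2$, there is an $\eta>0$ such that
\begin{equation}
k\leqslant Cm^{-\eta}.
\label{transp}
\end{equation}
If $\av{W}_u<z(u)$, then $m\leqslant C$ and Step 1 suffices. Otherwise, fix $u$ and let $\phi(v)=\av{e^{-W/z(u)}}_v$, where the subscript indicates the level. Using $S_K\geqslant W_1+W_2$ and then Jensen's inequality,
\[
\frac{d\phi}{dv}\leqslant\av{e^{-aW/z(u)}}_v^2-\phi\leqslant\phi^{2a}-\phi .
\]
With $\delta=2a-1>0$ and $y=\phi^{-\delta}-1$, this reads $dy/dv\geqslant\delta y$.

Let $v_0\leqslant u$ be the first level at which $\av{W}\geqslant z(u)$. There, the Paley--Zygmund inequality $\Pr(W>\av{W}/2)\geqslant1/(4r_W)$ and Step 2 give $\phi(v_0)\leqslant1-c$, that is, $y(v_0)\geqslant c$. Also, $\av{W}_{v_0}=\max[1,z(u)]\leqslant Cz(u)$.

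By Step 1, $(\ln\av{W})'\leqslant G$ for some constant $G>0$, so $e^{G(u-v_0)}\geqslant cm(u)$. Combining this with $y(u)\geqslant ce^{\delta(u-v_0)}$, we find
\[
\phi(u)\leqslant\min\big(1-c,\ Cm^{-1/G}\big).
\]
Markov's inequality gives $p_j\leqslant e\,\phi(u)^j$. Summing over $j\geqslant2$ proves Eq.~(\ref{transp}) with $\eta=2/G$.

{\it Step 4: regime {\bf S2}.} Let $\nu>\nu_c$. If $\nu<1/2$, Eqs.~(\ref{m}) and (\ref{transp}) show that $m$ decreases whenever it exceeds a fixed constant. Hence $m\leqslant C$.

If $\nu\geqslant1/2$, every load at position $x$ is at most $B=\max[1,z(x)]$. This follows by induction over topplings. Before its last impact, a rim holds either its creator's load or an energy at most $z$, so it emits at most $2aB\leqslant B$. Again $m\leqslant C$.

Together with Step 1, this gives $\av{W}\asymp e^{bu}$. Equation~(\ref{identity}) then yields $Q\asymp e^{-(b+\nu)u/a}\asymp x^{1-\tau}$, with $\tau$ given by the second line of Eq.~(\ref{tau}).

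{\it Step 5: regime {\bf S1} and the threshold.} If $\nu<\nu_c$, then $\nu<1/2$, and Eq.~(\ref{m}) gives $m\geqslant e^{2(\nu_c-\nu)u}$. By Eq.~(\ref{transp}), $\int_0^\infty k\,du<\infty$. Thus $Q_c$ has a positive limit and $Q\asymp Q_0$.

If $\nu=\nu_c$, Eqs.~(\ref{Qc}) and (\ref{m}) give $Q_c=m^{-1/a}$. For $\nu_c=1/2$, $m$ is bounded as in Step 4. For $\nu_c<1/2$, Eq.~(\ref{transp}) gives $(m^\eta)'\leqslant C$. Hence $Q_c\geqslant c(1+u)^{-1/(a\eta)}$, which is at most a logarithmic correction.

In all cases, differentiating $Q=Q_0Q_c$ gives
\begin{equation}
P(s)=(1+k)\,Q_c(s)\,P_0(s)
\end{equation}
for almost every $s<N$, while $\Pr(s=N)=Q(N)$. Since $0\leqslant k\leqslant C$, this proves Eqs.~(\ref{law}), (\ref{tau}) and (\ref{phi}).

\section{Recurrence times}\label{AppC}

{\it Proof of Eq.~(\ref{memory}).} Start just after a crossing of $s$, when $[1,s]$ is empty. By continuity, we can choose $x\in[1,s]$ with $\av{T_x}=\max(1,t/2)$. Set $q=Q_0(s)/Q_0(x)$.

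The first avalanche to cross $x$ meets no rim in $(x,s]$, so it also crosses $s$ with probability $q$, independently of $T_x$. We have $\Pr(T_x\leqslant t)\geqslant1/2$, by Markov's inequality if $t\geqslant2$ and because $T_x=1$ otherwise. Hence $\Pr(T_s\leqslant t)\geqslant q/2$.

Conversely, crossing $s$ requires crossing $x$ with $\sigma>s$, so $n_s(t)\leqslant q\,n_x(t)$. Lorden's inequality \cite{Lorden} states that sums of independent copies of a positive variable $T$ overshoot any level by at most $\av{T^2}/\av{T}$ on average. With Wald's identity and Step 2, it gives $n_x(t)+1\leqslant t/\av{T_x}+r_T\leqslant C$. Therefore
\begin{equation}
q/2\leqslant\Pr(T_s\leqslant t)\leqslant n_s(t)\leqslant Cq .
\end{equation}
Finally, $q\asymp(x/s)^{\tau_c-1}$, while $t/\av{T_s}\asymp\av{T_x}/\av{T_s}\asymp(x/s)^{\tau-1}$. This proves Eqs.~(\ref{memory}) and (\ref{gamma}).

{\it Exponential limit in {\bf S1}.} Fix $\lambda>0$, and set $h=\lambda/\av{T}_u$ and $\Phi(v)=\av{e^{-hT}}_v$ for $v\leqslant u$. Jensen's inequality gives $\Phi\geqslant e^{-\lambda}$. Equation~(\ref{kin}) reads $d\Phi/dv=\Phi^2-\Phi-R$, where
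\[
0\leqslant R\leqslant h\Big\langle\sum_{i=3}^KT_i\Big\rangle=hk\av{T}_v .
\]
Thus $y=1/\Phi-1$ satisfies $dy/dv=y+R/\Phi^2$. Since $\av{T}_ve^{u-v}\leqslant\av{T}_u$, for any fixed $v_0$ we have
\[
0\leqslant y(u)-y(v_0)e^{u-v_0}\leqslant\lambda e^{2\lambda}\int_{v_0}^\infty k\,dv .
\]
As $u\to\infty$, $y(v_0)/(h\av{T}_{v_0})\to1$, so $y(v_0)e^{u-v_0}$ tends to $\lambda\exp(-\int_{v_0}^\infty k\,dv)$. Letting $v_0\to\infty$ and using Step 5 gives $y(u)\to\lambda$. The Laplace transform of $T/\av{T}$ therefore tends to $1/(1+\lambda)$, that of the exponential law.

{\it Proof of Eq.~(\ref{Gamma}).} For $\beta=0$, $a=1/j$ and $j-1\leqslant z_0<j$, every rim topples on its $j$th unit load and emits a unit load. Then $K=j$, and $\Phi=\av{e^{-hT}}$ obeys $\Phi'=\Phi^j-\Phi$, the classical equation of a pure birth process \cite{Harris}. Its solution is
\begin{equation}
\Phi=\big[1+(e^{(j-1)h}-1)\av{T}\big]^{-1/(j-1)},
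\end{equation}
with $\av{T}=e^{(j-1)u}$. For $h=\lambda/\av{T}$ and $u\to\infty$, it tends to $[1+(j-1)\lambda]^{-1/(j-1)}$. This is the transform of Eq.~(\ref{Gamma}) with $1-\gamma=1/(j-1)$, in agreement with Eq.~(\ref{gamma}).

\end{document}
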